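\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\begin{document}
\title{Necessary and sufficient monotonicity conditions for the global solvability of multidimensional FBSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in all dimensions, which coordinatewise monotonicity conditions guarantee the global solvability of forward--backward stochastic differential equations (FBSDEs) with random coefficients. Such a condition is a signed directed graph. It guarantees solvability if and only if every strongly connected component containing both forward and backward variables is of one of three explicit types. The first is the condition of Hua and Luo for a scalar forward process, the second is its dual, and the third has two forward and two backward variables. For these graphs we obtain a unique solution and a uniformly Lipschitz decoupling field for diagonally Lipschitz, quadratic and super-quadratic generators. For every other graph we construct a linear FBSDE without solution. In the Lipschitz case the classification extends to fully coupled systems. An application to time-delayed BSDEs is given.
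\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30.

\section{Introduction}
We are concerned with the system
\begin{equation}\label{full}
\left\{\begin{aligned}
X_t&=x+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s,Z_s)\,dW_s,\\
Y_t&=h(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,
\end{aligned}\right.
\end{equation}
where $X,Y,Z$ take values in $\R^m,\R^n,\R^{n\times d}$ and the coefficients may be random.

Solvability on short intervals goes back to Antonelli \cite{Ant}. On long intervals some structure is needed. The \emph{four step scheme} \cite{MPY,Del} uses deterministic coefficients and a non-degenerate $\sigma$. The \emph{method of continuation} \cite{HP,PW} uses monotonicity with respect to a bilinear form. The \emph{decoupling field method} \cite{Z2,MWZZ,FI} looks for a random field $u$ with $Y_t=u(t,X_t)$, and controls its Lipschitz constant by a characteristic BSDE. For $m>1$, Hu, Ren and Touzi \cite{HRT} use a scalar characteristic BSDE and obtain global solutions under a condition close in spirit to that of the continuation method. Guo and Jin \cite{GJ} use a matrix Riccati BSDE and solve it in cases arising from market making games, notably in dimension two.

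The closest work to ours is that of Hua and Luo \cite{HL}. They take $m=1$, $b=b(t,x,y)$, $\sigma=\sigma_t$, and a diagonal generator, so that $f^i$ depends on $z$ only through its $i$-th row. Their main result \cite[Theorem 3.6]{HL} gives global well-posedness for Lipschitz, quadratic and super-quadratic generators when $b$ decreases in $y$, $f$ and $h$ increase in $x$, and $f^i$ increases in $y^j$ for $j\ne i$. These conditions concern signs only. They ask for no smallness, symmetry or non-degeneracy.

In this paper we find all conditions of this kind, for all $m$ and $n$. Record in a signed directed graph which coordinates may enter the equations of the other coordinates, and in which direction. Call a strongly connected component \emph{coupled} if it contains both forward and backward variables. We prove that \emph{all Lipschitz FBSDEs with a given graph are solvable if and only if, up to relabelling and sign changes of the coordinates, each coupled component satisfies the condition of Hua and Luo, or its dual with one backward variable, or has two variables of each kind with}
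\[
\partial_xf,\ \partial_xh\sim\begin{pmatrix}+&+\\-&+\end{pmatrix},\qquad
\partial_yb\sim\begin{pmatrix}-&0\\-&-\end{pmatrix},\qquad
\partial_xb,\ \partial_yf\ \text{diagonal}.
\]

Our contribution has three parts. First, Theorem \ref{main} proves sufficiency for the three kinds of generators and contains \cite[Theorem 3.6]{HL}. Even for $m=1$ it allows a state-dependent diffusion in the quadratic case, and removes a second-order assumption in the super-quadratic case (Remark \ref{compare}). Second, Theorem \ref{nec} proves necessity, so the list cannot be enlarged. Third, Theorem \ref{fully} gives the classification for the fully coupled Lipschitz system \eqref{full}, and shows that the diagonal structure is itself necessary inside coupled components.

We borrow the pasting of decoupling fields from \cite{Del,Z2,MWZZ}, the link with Riccati BSDEs from \cite{Yong,MWZZ,GJ}, and the idea of first fixing the sign of the Riccati solution from \cite{HL}. Describing solvability by signed graphs is classical for linear algebraic systems \cite{BS}. The main new arguments are the a priori bound for the third type, and the use of random switching to convert solvability into combinatorial rules.

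Section 2 collects notation and standard facts. Sections 3 and 4 prove sufficiency and necessity. Section 5 treats fully coupled systems, and Section 6 time-delayed BSDEs.

\section{Preliminaries}
Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with its augmented filtration $(\mathcal F_t)$. We write $\E_t=\E[\,\cdot\mid\mathcal F_t]$, $|\cdot|$ for the Euclidean norm, $z^i$ for the $i$-th row of $z$, $e_k$ for the basis vectors and $e_{ik}$ for the matrix units. On a given interval, $\cS^p$ ($p\le\infty$) is the space of continuous adapted processes whose supremum is in $L^p$, and $\mathcal H^2$ is the space of square integrable predictable processes. A \emph{solution} is a triple $\Theta=(X,Y,Z)\in\cS^2\times\cS^2\times\mathcal H^2$, and $\|\Theta\|$ is its norm in this space. The stochastic exponential of $\gamma\cdot W=\int\gamma\,dW$ is $\mathcal E(\gamma\cdot W)$. For a positive process $G$ we put $G_{t,s}=G_s/G_t$. Difference quotients with zero denominator are $0$.

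For three processes and a random variable $e=(e_b,e_\sigma,e_f,e_h)$, let
\[
\|e\|^2=\E\Big[\Big(\int(|e_b|+|e_f|)\,ds\Big)^2+\int|e_\sigma|^2ds+|e_h|^2\Big].
\]
Coefficients $(b,\sigma,f,h)$ are called \emph{integrable} if their values at $(x,y,z)=0$ have finite norm in this sense. We use three standard facts.

\begin{itemize}
\item[\textbf{(F1)}] (\cite[Section 8.2]{Zbook}.) Let the coefficients of \eqref{full} be integrable and uniformly Lipschitz, with $\sigma$ independent of $z$. There are $\delta,C>0$, depending only on the Lipschitz constants and the dimensions, with the following properties. On an interval of length at most $\delta$ there is a unique solution $\Theta$ for each square integrable initial value $\xi$. If $\Theta'$ solves the equation with initial value $\xi'$ and with $e$ added to the coefficients, then
\begin{equation}\label{stab}
\|\Theta-\Theta'\|\le C(\|\xi-\xi'\|_{L^2}+\|e\|).
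\end{equation}
\item[\textbf{(F2)}] (\cite{Kob}, \cite[Chapter 7]{Zbook}.) Let $\xi$ and $g(\cdot,0)$ be bounded, and let $|g(s,z)-g(s,z')|\le L(1+|z|+|z'|)|z-z'|$. The scalar BSDE with data $(\xi,g)$ has a unique solution with bounded $Y$. It satisfies $|Y_t|\le\|\xi\|_\infty+\int_t^T\|g(s,0)\|_\infty ds$, and $\|Z\cdot W\|_{\rm BMO}$ is bounded in terms of $L$, $T$ and the bounds on $\xi$ and $g(\cdot,0)$.
\item[\textbf{(F3)}] (\cite[Theorems 2.3 and 3.1]{Kaz}.) If $\|\gamma\cdot W\|_{\rm BMO}\le N$, then $\Gamma=\mathcal E(\gamma\cdot W)$ is a martingale, and $\E_t[\Gamma_{t,s}^{q/(q-1)}]\le C$ for some $q\in[2,\infty)$ and $C$ depending only on $N$. If $\gamma$ is bounded, one may take $q=2$, with $C$ depending on that bound and on $T$.
\end{itemize}

\section{FBSDEs with diagonal generators}
For $t\in[0,T]$ and $\xi\in L^2(\mathcal F_t;\R^m)$, consider on $[t,T]$ the system
\begin{equation}\label{diag}
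\left\{\begin{aligned}
dX^k_s&=b^k(s,X_s,Y_s)\,ds+\sigma^k(s,X^k_s)\,dW_s,&X_t&=\xi,&&k=1,\dots,m,\\
dY^i_s&=-f^i(s,X_s,Y_s,Z^i_s)\,ds+Z^i_s\,dW_s,&Y_T&=h(X_T),&&i=1,\dots,n.
\end{aligned}\right.
\end{equation}
We call $x^1,\dots,x^m$ the forward vertices and $y^1,\dots,y^n$ the backward vertices. The coefficient of $x^k$ is $b^k$, and the coefficients of $y^i$ are $f^i$ and $h^i$.

\begin{definition}
A \emph{pattern} $\Sigma$ assigns a set $\Sigma(v,w)\subset\{+1,-1\}$ to each ordered pair of distinct vertices. The coefficients \emph{obey} $\Sigma$ if, for $v\neq w$, every nonzero difference quotient in $v$ of a coefficient of $w$ has its sign in $\Sigma(v,w)$.
\end{definition}

The four possible values of $\Sigma(v,w)$ say that the coefficients of $w$ are independent of $v$, nondecreasing in $v$, nonincreasing in $v$, or unrestricted. As in \cite{HL}, no sign is imposed on the dependence of an equation on its own variables.

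There is an \emph{edge} $v\to w$ if $\Sigma(v,w)\neq\emptyset$. It is \emph{positive} if $\Sigma(v,w)=\{+1\}$ and \emph{negative} if $\Sigma(v,w)=\{-1\}$. An edge $y^j\to x^l$ is a \emph{feedback edge}. A \emph{block} is a strongly connected component of this graph, and it is \emph{coupled} if it has vertices of both kinds. Multiplying each coordinate $v$ by $\epsilon_v=\pm1$ replaces $\Sigma(v,w)$ by $\epsilon_v\epsilon_w\Sigma(v,w)$; we call this a sign change. Our monotonicity condition is the following.

\begin{itemize}
\item[\textbf{(M)}] After relabelling and a sign change, each coupled block is of one of three types.
\begin{itemize}
\item[I.] It has one forward vertex. Its feedback edges are negative and its other edges are positive.
\item[II.] It has one backward vertex. Its feedback edges are negative and its other edges are positive.
\item[III.] Its vertices are $x^1,x^2,y^1,y^2$. Its edges are among the positive edges $x^1\to y^1$, $x^2\to y^1$, $x^2\to y^2$ and the negative edges $x^1\to y^2$, $y^1\to x^1$, $y^1\to x^2$, $y^2\to x^2$.
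\end{itemize}
\end{itemize}
Nothing is required of uncoupled blocks or of edges between different blocks.

Let $K,L>0$. We assume (H) and one of (A1)--(A3).
\begin{itemize}
\item[\textbf{(H)}] $b,\sigma,f$ are progressively measurable and $h$ is $\mathcal F_T$-measurable. They are integrable and $K$-Lipschitz in $x$ and in $y$.
\item[\textbf{(A1)}] Each $f^i$ is $L$-Lipschitz in $z^i$.
\item[\textbf{(A2)}] $|h(x)|\le L$, $|f(t,x,0,0)|\le L$, and
\[
|f^i(t,x,y,z)-f^i(t,x,y,z')|\le L(1+|z|+|z'|)|z-z'|,\qquad z,z'\in\R^d.
\]
If $x^k$ lies in a block of type III, then $\sigma^k$ does not depend on $x$.
\item[\textbf{(A3)}] The coefficients are deterministic, $\sigma=\sigma(t)$, $|\sigma|\le K$, and for some nondecreasing $\rho:\R_+\to\R_+$,
\[
|f^i(t,x,y,z)-f^i(t,x,y,z')|\le\rho(|z|\vee|z'|)|z-z'|,\qquad z,z'\in\R^d.
\]
If $\Sigma$ is a single block of type I or II, we relax (H) and allow $f^i$ to have Lipschitz constant $K(1+|z^i|)$ in $x$.
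\end{itemize}
As usual, solutions are required to have bounded $Y$ under (A2), and bounded $Z$ under (A3).

The difference of two solutions will satisfy a linear system on an interval $[t_0,T]$:
\begin{equation}\label{lin}
\left\{\begin{aligned}
dX^k&=(AX+BY)^k\,ds+X^k\eta^k\,dW,\\
dY^i&=-\big[(FX+DY)^i+\langle\gamma^i,Z^i\rangle\big]ds+Z^i\,dW,\qquad Y_T=HX_T.
\end{aligned}\right.
\end{equation}
Put $\Gamma^i=\mathcal E(\gamma^i\cdot W)$, $\Lambda^k=\mathcal E(\eta^k\cdot W)$ and $G^{ik}=\Gamma^i\Lambda^k$. We write the characteristic BSDE for an $n\times m$ matrix $P$ in integral form:
\begin{equation}\label{ric}
P_{ik}(t)=\E_t\Big[G^{ik}_{t,T}H_{ik}+\int_t^TG^{ik}_{t,s}R_{ik}(s)\,ds\Big],\qquad R=F+DP+PA+PBP.
\end{equation}
The following bound is the core of the section.

\begin{lemma}\label{riccati}
Let \eqref{lin} obey a pattern satisfying (M). Let all $|\eta^k|$ and all entries of $A,B,F,D,H$ be bounded by $K$, and let all $\gamma^i\cdot W$ be in BMO. Assume one of the following:
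\begin{itemize}
\item[(a)] $\eta=0$;
\item[(b)] $|\gamma^i|\le N$ for all $i$;
\item[(c)] $\|\gamma^i\cdot W\|_{\rm BMO}\le N$ for all $i$, and $\eta^k=0$ whenever $x^k$ lies in a block of type III.
\end{itemize}
Then \eqref{ric} has a solution $P\in\cS^\infty$ with $|P|\le C$. The constant depends only on $m,n,K,T$ and, in cases (b) and (c), on $N$.

Suppose that (a) holds and the pattern is a single block of type I or II. Then the entries of $F_s$ may instead be bounded by any bounded deterministic function $\phi(s)$, and
\begin{equation}\label{refined}
|P(t)|\le C\Big(1+\int_t^T\phi(s)\,ds\Big),\qquad C=C(m,n,K,T).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to an a priori bound.} By (F3) and the inequalities of H\"older and Doob, $\sup_sG^{ik}_s$ is integrable and $\E_tG^{ik}_{t,s}\le C$. In case (a) this expectation equals $1$.

Number the blocks so that no edge leads to an earlier block. Then $A,B,F,D,H$ are block lower triangular, and so is $R$ whenever $P$ is. Since $R$ is locally Lipschitz in $P$, Picard iteration in $\cS^\infty$ gives a block lower triangular solution near $T$. The length of the interval is bounded below as long as the terminal value stays bounded, and local solutions can be concatenated. It therefore suffices to prove the asserted bounds for a block lower triangular solution $P\in\cS^\infty$ on an interval $[t_1,T]$.

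For a bounded process $p$ write $\bar p(t)=\|\sup_{t\le s\le T}|p(s)|\|_\infty$. Suppose that $p=\pm P_{ik}$ has integrand $\pm R_{ik}=\lambda p+g$, with $\lambda$ and $g$ bounded, and let $G=G^{ik}$. Then $e^{\int\lambda}Gp+\int e^{\int\lambda}Gg\,ds$ is a local martingale dominated by a multiple of $\sup G$. Hence
\begin{equation}\label{voc}
p(t)=\E_t\Big[G_{t,s}e^{\int_t^s\lambda}p(s)+\int_t^sG_{t,r}e^{\int_t^r\lambda}g(r)\,dr\Big],\qquad t\le s\le T.
\end{equation}

Each diagonal block of $P$ solves a closed equation of the form \eqref{ric}, and it is empty for an uncoupled block. In Steps 2 and 3, $P$ denotes one diagonal block, normalized as in (M). A sign change does not affect $\gamma$ or $\eta$.

\emph{Step 2: signs, and types I and II.} For type III write
\[
P=\begin{pmatrix}p_1&p_3\\-p_4&p_2\end{pmatrix},\qquad B=-\begin{pmatrix}\beta_1&0\\\beta_3&\beta_2\end{pmatrix}.
\]
Here $A$ and $D$ are diagonal. The processes $p_1,p_2,p_3,p_4$ have weights $G^{11},G^{22},G^{12},G^{21}$, terminal values in $[0,K]$, and integrands
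\begin{equation}\label{four}
\begin{aligned}
R_1&=\varphi_1+(\lambda_1-\beta_1p_1-\beta_3p_3)p_1+\beta_2p_3p_4,\\
R_2&=\varphi_2+(\lambda_2-\beta_2p_2-\beta_3p_3)p_2+\beta_1p_3p_4,\\
R_3&=\varphi_3+(\lambda_3-\beta_1p_1-\beta_2p_2-\beta_3p_3)p_3,\\
R_4&=\varphi_4+(\lambda_4-\beta_1p_1-\beta_2p_2)p_4+\beta_3p_1p_2,
\end{aligned}
\end{equation}
where $\beta_j,\varphi_j\in[0,K]$ and $|\lambda_j|\le2K$. For types I and II let the $p_j$ be the entries of $P$. In these two cases $PBP$ is a scalar multiple of $P$.

So in all three cases $p_j(T)\ge0$, and the integrand of $p_j$ has the form $\lambda p_j+g$, where $\lambda$ is bounded and $g$ is a polynomial in the other entries with bounded nonnegative coefficients. Let $\nu=\max_jp_j^-$. Then $g(s)\ge-C'\bar\nu(s)$, where $C'$ may depend on $\|P\|_{\cS^\infty}$. Formula \eqref{voc} gives $\bar\nu(t)\le C''\int_t^T\bar\nu(s)\,ds$. Hence all $p_j$ are nonnegative.

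For types I and II it follows that $PBP\le0$ entrywise. Dropping this term in \eqref{ric} and applying Gronwall's lemma gives $|P|\le C$, and also \eqref{refined}.

\emph{Step 3: type III.} Here \eqref{four} contains positive quadratic terms, which we absorb using the negative ones. The equation for $p_3$ gives
\begin{equation}\label{energy}
p_3\le C,\qquad \E_t\int_t^TG^{12}_{t,s}\,\beta_2p_2p_3\,ds\le C.
\end{equation}
We claim that the second bound also holds with $G^{11}$ in place of $G^{12}$. In cases (a) and (c) we have $\eta^1=\eta^2=0$, so the two weights are equal. In case (b), let $\E^{ik}$ be the expectation under the measure with density process $\mathcal E((\gamma^i+\eta^k)\cdot W)$. This process differs from $G^{ik}$ by a factor in $[1/C,C]$. Thus $U_t=\int_t^T\beta_2p_2p_3\,ds$ satisfies $\E^{12}_tU_t\le C$ for all $t$, and so
\[
\E^{12}_tU_t^2=2\E^{12}_t\int_t^T\beta_2p_2p_3\,\E^{12}_sU_s\,ds\le2C^2.
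\]
As $\eta^1-\eta^2$ is bounded, the Cauchy--Schwarz inequality gives $\E^{11}_tU_t\le C$. This proves the claim.

By the claim and the equation for $p_1$, for every constant $\kappa\ge0$,
\begin{equation}\label{imp}
p_4\le\kappa(1+p_2)\ \text{ on }[t,T]\quad\Longrightarrow\quad\bar p_1(t)\le C(1+\kappa).
\end{equation}
Next put $\zeta_{t,s}=p_2(s)\exp(-\int_t^s\beta_2p_2\,dr)$. Applying \eqref{voc} to $p_2$ and to $p_4$, and using $0\le p_3\le C$, we obtain
\begin{equation}\label{zeta}
\E_t[G^{22}_{t,s}\zeta_{t,s}]\le Cp_2(t),\qquad
p_4(t)\le C+C\int_t^T\bar p_1(s)\,\E_t[G^{21}_{t,s}\zeta_{t,s}]\,ds.
\end{equation}

In cases (a) and (c), $G^{21}=G^{22}$. Hence \eqref{imp} applies with $\kappa=C+C\int_t^T\bar p_1\,ds$, and Gronwall's lemma bounds $p_1$. Then $p_4\le C(1+p_2)$, so $R_2\le C(1+p_2)$. Gronwall's lemma now bounds $p_2$, and hence $p_4$.

In case (b) let $\psi=e^2+\bar p_1+\bar p_2$. Since $\gamma$ and $\eta$ are bounded,
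\[
\E_t\big[G^{22}_{t,s}(G^{21}_{t,s}/G^{22}_{t,s})^q\big]\le e^{Cq^2(s-t)}\qquad\text{for all }q\ge1.
\]
We use H\"older's inequality with the weight $G^{22}_{t,s}$ and the exponent $q=\log\psi(s)\ge2$. As $\zeta_{t,s}\le\psi(s)$, it yields
\[
\E_t[G^{21}_{t,s}\zeta_{t,s}]\le\E_t[G^{22}_{t,s}\zeta_{t,s}]^{1-1/q}\,\psi(s)^{1/q}e^{Cq(s-t)}\le C(1+p_2(t))\,\psi(s)^{C(s-t)}.
\]
By \eqref{zeta}, implication \eqref{imp} applies with $\kappa=C+C\int_t^T\psi(s)^{1+C(s-t)}ds$, which is nonincreasing in $t$. The system \eqref{four} keeps its form when $(p_1,\beta_1)$ and $(p_2,\beta_2)$ are exchanged, and of the weights we used only that $\gamma$ and $\eta$ are bounded. So the same estimate holds for $\bar p_2$. Thus, for a constant $c=c(K,N,T)\ge1$,
\begin{equation}\label{volt}
\psi(t)\le c+c\int_t^T\psi(s)^{1+c(s-t)}\,ds.
\end{equation}
Let $w(t)=\exp(3c\,e^{3c(T-t)})$. For $s\ge t$,
\[
\log w(t)=e^{3c(s-t)}\log w(s)\ge(1+c(s-t))\log w(s)+2c(s-t).
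\]
Consequently $c+c\int_t^Tw(s)^{1+c(s-t)}ds\le c+w(t)/2<w(t)$. The right side of \eqref{volt} is continuous in $t$ and is less than $w$ at $T$. At the largest $t$ where it equals $w(t)$, we would have $\psi\le w$ on $[t,T]$, contradicting the last inequality. Hence $\psi\le w(0)$, and $p_4$ is bounded by \eqref{zeta}.

\emph{Step 4: off-diagonal blocks.} Return to the full matrix and denote its blocks by $P^{\alpha\beta}$. For $\alpha>\beta$,
\[
(PBP)^{\alpha\beta}=\sum_{\alpha\ge\alpha'\ge\beta'\ge\beta}P^{\alpha\alpha'}B^{\alpha'\beta'}P^{\beta'\beta}.
\]
No term contains $P^{\alpha\beta}$ twice. So $R^{\alpha\beta}$ is affine in $P^{\alpha\beta}$, and the other blocks of $P$ occurring in it are closer to the diagonal. Induction on $\alpha-\beta$ and Gronwall's lemma finish the proof.
\end{proof}

\begin{lemma}\label{apriori}
Let the coefficients obey a pattern satisfying (M), and assume (H) and either (A1) or (A2). Any two solutions of \eqref{diag} on $[t,T]$ satisfy
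\[
|Y_s-Y_s'|\le C|X_s-X_s'|,\qquad t\le s\le T,
\]
and they coincide if their initial values do. Here $C=C(m,n,K,L,T)$, and $C$ does not depend on $L$ if $\sigma$ does not depend on $x$. Under (A2), moreover, $|Y|\le L_1$ for some $L_1=L_1(n,K,L,T)$.
\end{lemma}

\begin{proof}
Under (A2), applying (F2) to each component gives $|Y^i_s|\le L+\int_s^T(L+K\|Y_r\|_\infty)\,dr$. This yields $L_1$, and then a bound on $\|Z^i\cdot W\|_{\rm BMO}$.

Changing one coordinate of $(x,y)$ at a time, and then $z^i$, we see that
\[
(\hat X,\hat Y,\hat Z)=(\Theta-\Theta')/(1+|X_t-X_t'|)
\]
solves a system \eqref{lin}. The entries of $A,B,F,D,H$ are difference quotients of $b,f,h$, so they obey the pattern. Case (b) of Lemma \ref{riccati} holds under (A1), case (c) under (A2), and case (a) if $\sigma$ does not depend on $x$.

Let $P$ be given by that lemma, and put $V=\hat Y-P\hat X$. Take $q=2$ under (A1). Under (A2), take $q$ from (F3), common to all $\gamma^i$. In both cases $V\in\cS^q$, because under (A2) $\hat Y$ and $\hat X_t$ are bounded.

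The process $G^{ik}P_{ik}+\int G^{ik}R_{ik}\,ds$ is a martingale, and $d(\hat X^k/\Lambda^k)=(A\hat X+B\hat Y)^k\,ds/\Lambda^k$. By the product rule, the drift of $\Gamma^iV^i$ is
\[
\Gamma^i\big(-F\hat X-D\hat Y+R\hat X-PA\hat X-PB\hat Y\big)^i=-\Gamma^i\big((D+PB)V\big)^i.
\]
Since $V_T=0$ and $\sup\Gamma^i\cdot\sup|V|$ is integrable,
\[
V^i_s=\E_s\int_s^T\Gamma^i_{s,r}\big((D+PB)V\big)^i_r\,dr.
\]
By (F3), $\E|V_s|^q\le C'\int_s^T\E|V_r|^q\,dr$. Hence $V=0$, that is, $\hat Y=P\hat X$. Finally, $\hat X$ now solves a homogeneous linear SDE with bounded coefficients, which gives uniqueness.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
Let the coefficients obey a pattern satisfying (M), and assume (H) and one of (A1)--(A3). For all $t\in[0,T]$ and $\xi\in L^2(\mathcal F_t;\R^m)$, FBSDE \eqref{diag} has a unique solution $(X^{t,\xi},Y^{t,\xi},Z^{t,\xi})$. The field $u(t,x)=Y^{t,x}_t$ has a version such that, for all $s\in[t,T]$,
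\[
Y_s^{t,\xi}=u(s,X_s^{t,\xi})\quad\text{a.s.},\qquad |u(s,x)-u(s,x')|\le C|x-x'|.
\]
If $\sigma$ does not depend on $x$, then $C$ depends only on $m,n,K,T$. Otherwise it may also depend on $L$.
\end{theorem}

\begin{proof}
\emph{Step 1: local existence under (A1) or (A2).} Let $C$ and $L_1$ be as in Lemma \ref{apriori}. Let $g$ be an $\mathcal F_{t_1}$-measurable, $C$-Lipschitz terminal function with $g(0)\in L^2$, and with $|g|\le L_1$ under (A2). We claim that the equation on $[t,t_1]$ with terminal function $g$ is solvable when $t_1-t\le\delta$, where $\delta>0$ does not depend on $t_1$, $g$ or $\xi$. Under (A1) this is (F1).

Under (A2), let $L_2=\sqrt n(L_1+1)$ and $\mathcal B=\{y\in\cS^\infty:|y|\le L_2\}$. Given $y\in\mathcal B$, solve the forward equation with $y$ in place of $Y$. Then use (F2) to solve the $n$ scalar BSDEs with terminal values $g^i(X_{t_1})$ and generators $f^i(s,X_s,y_s,\cdot)$. If $\delta(L+KL_2)\le1$, the result $Y$ lies in $\mathcal B$, and the BMO norms of $Z^i\cdot W$ are bounded uniformly in $y$ and $\delta$. For two inputs, linearization in $z$ and (F3) give uniform $q$ and $C'$ such that
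\[
|Y_s-Y_s'|\le C'\,\E_s\big[(\sup|X-X'|+\delta\sup|y-y'|)^q\big]^{1/q}.
\]
The standard SDE estimate gives $\|X-X'\|_{\cS^{2q}}\le C'\delta\|y-y'\|_{\cS^{2q}}$. By Doob's inequality, $y\mapsto Y$ is a contraction for the $\cS^{2q}$ norm when $\delta$ is small. As $\mathcal B$ is complete for this norm, the claim follows.

\emph{Step 2: pasting.} Suppose that \eqref{diag} is solvable on $[t_1,T]$ for every initial value. This is trivial for $t_1=T$. By Lemma \ref{apriori}, $x\mapsto Y^{t_1,x}_{t_1}$ is almost surely $C$-Lipschitz on $\mathbb Q^m$. Let $u(t_1,\cdot)$ be its continuous extension. Any solution on $[t_1,T]$ satisfies $|Y_{t_1}-u(t_1,x)|\le C|X_{t_1}-x|$ for all rational $x$, so $Y_{t_1}=u(t_1,X_{t_1})$.

Apply Step 1 with $g=u(t_1,\cdot)$, and continue the local solution by the solution starting from $(t_1,X_{t_1})$. This solves \eqref{diag} for $t_1-\delta\le t\le t_1$. Finitely many repetitions, together with Lemma \ref{apriori}, prove the theorem under (A1) or (A2).

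\emph{Step 3: the case (A3).} We truncate the generator, as in \cite{FI,KLT}. Let $M$ be a positive continuous function on $[0,T]$, and let $\pi_s$ be the projection of $\R^d$ onto the ball of radius $M(s)$. The generators $f^i_M=f^i(s,x,y,\pi_sz^i)$ are Lipschitz and obey the pattern. So the truncated system is uniquely solvable. Its field $u(s,\cdot)$ is deterministic, because the solution from $(s,x)$ can be constructed in the filtration of $W_\cdot-W_s$.

By the proof of Lemma \ref{apriori} and case (a) of Lemma \ref{riccati}, $u(s,\cdot)$ is $\ell(s)$-Lipschitz, where $\ell\equiv C(m,n,K,T)$ whatever $M$ is. Under the relaxed form of (H), we use \eqref{refined} instead and take $\ell(s)=C\big(1+K\int_s^T(1+M(r))\,dr\big)$. Choose $M$ so that $M=K\ell$. In the relaxed case this is a linear integral equation, whose solution is bounded in terms of $m,n,K,T$.

For $s<s'$ the variable $u(s',X_s)$ is $\mathcal F_s$-measurable. Hence
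\[
\E_s|Y_{s'}-\E_sY_{s'}|^2\le\E_s|u(s',X_{s'})-u(s',X_s)|^2\le\ell(s')^2\,\E_s|X_{s'}-X_s|^2.
\]
Fix $a<a'$ and $O\in\mathcal F_a$. Sum these inequalities over a partition of $[a,a']$, integrate over $O$, and let the mesh tend to zero. The drifts do not contribute in the limit, by dominated convergence, since $\int(|b|+|f_M|)\,ds\in L^2$ along the solution. We obtain
\[
\E\Big[1_O\int_a^{a'}|Z_s|^2ds\Big]\le\E\Big[1_O\int_a^{a'}\ell(s)^2|\sigma(s)|^2ds\Big].
\]
The sets $O\times(a,a']$ form a semiring generating the predictable $\sigma$-field, so $|Z|\le K\ell=M$. Thus the truncation is inactive and we have solved \eqref{diag}. Two solutions with bounded $Z$ solve a common truncated system, so they coincide.
\end{proof}

\begin{remark}\label{compare}
Conditions (M1) and (M2)(i) of \cite{HL} say that the coefficients obey a single block of type I. Their alternative (M2)(ii) is obtained by the sign change $y\mapsto-y$. Each of their assumptions (A1)--(A3), together with their (H), implies the corresponding assumptions here. In particular, their second-difference condition (A3)(iv), taken with $y'=y$ and $z'=0$ and combined with their (A3)(iii), gives the constant $K(1+|z^i|)$. So Theorem \ref{main} contains \cite[Theorem 3.6]{HL}. It does not need (A3)(iv), and for $m=1$ it allows $\sigma=\sigma(t,x)$ in the quadratic case.
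\end{remark}

\begin{remark}
For a multidimensional forward process, the quadratic result of \cite{LT} is local in time, and the global results of \cite{Jac,KLT} are Markovian with a non-degenerate diffusion. Theorem \ref{main} requires (M), but it allows $\sigma$ to vanish and, under (A1) or (A2), the coefficients to be random. We do not know whether the restriction on type III blocks in (A2) can be removed.
\end{remark}

\section{Necessity of the monotonicity condition}
In this section we consider linear systems with bounded random coefficients,
\begin{equation}\label{lin0}
dX=(AX+BY)\,dt,\qquad dY=-DY\,dt+Z\,dW,\qquad Y_T=HX_T,
\end{equation}
which obey a fixed pattern $\Sigma$. Call a deterministic matrix $P$ \emph{attainable} if for every $t_0\in[0,T)$ there is such a system on $[t_0,T]$ all of whose solutions satisfy $Y_{t_0}=PX_{t_0}$. We then say that the system \emph{forces} $P$ at $t_0$. Let $\cR$ be the set of attainable matrices. Taking $A,B,D$ to be zero shows that $\cR$ contains every constant $H$ obeying $\Sigma$. We use two operations.

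\emph{Flow.} Let $P$ be forced at $t_1$, and let $A,B,D$ be constant before $t_1$. If
\begin{equation}\label{flow}
-\dot P(t)=DP(t)+P(t)A+P(t)BP(t),\qquad P(t_1)=P,
\end{equation}
has a solution on $[t_0,t_1]$, then $P(t_0)$ is forced at $t_0$. Indeed, $Y-P(\cdot)X$ solves a homogeneous linear BSDE with terminal value zero. By rescaling $A,B,D$, a flow of any duration fits into any interval. So $\cR$ is invariant under these flows as long as they exist. By continuous dependence, so is its closure $\overline\cR$.

\emph{Mixing.} Let two systems force $P$ and $P'$ at $t_1$. Let the coefficients vanish on $[t_0,t_1]$, and choose $O\in\sigma(W_{t_1}-W_{t_0})$ of probability $\theta$. After $t_1$, use the first system on $O$ and the second on $O^c$. For any solution $\Theta$, the triples $1_O\Theta$ and $1_{O^c}\Theta$ solve the two systems on $[t_1,T]$. Hence
\[
Y_{t_0}=\E_{t_0}\big[(1_OP+1_{O^c}P')X_{t_0}\big]=(\theta P+(1-\theta)P')X_{t_0}.
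\]
So $\cR$ is convex.

Define $S_{ik}=\{s\in\{\pm1\}:se_{ik}\in\overline\cR\}$. Products of sets of signs are taken elementwise.

\begin{lemma}\label{rules}
The set $\overline\cR$ consists of the matrices whose nonzero entries $P_{ik}$ have signs in $S_{ik}$. Moreover:
\begin{itemize}
\item[(R1)] $\Sigma(x^k,y^i)\subset S_{ik}$;
\item[(R2)] $\Sigma(y^j,y^i)S_{jk}\subset S_{ik}$ for $j\ne i$, and $S_{il}\Sigma(x^k,x^l)\subset S_{ik}$ for $l\ne k$;
\item[(R3)] $S_{il}\Sigma(y^j,x^l)S_{jk}\subset S_{ik}$ for $j\ne i$ and $l\ne k$.
\end{itemize}
If every system \eqref{lin0} obeying $\Sigma$ is solvable on $[0,T]$ for every $X_0\in\R^m$, then also
\begin{itemize}
\item[(R4)] $+1\notin\Sigma(y^i,x^k)S_{ik}$.
\end{itemize}
\end{lemma}

\begin{proof}
Diagonal matrices $A$ and $D$ are always allowed, and for $B=0$ their flow is $P\mapsto e^{\tau D}Pe^{\tau A}$. So the closed convex set $\overline\cR$ is stable under multiplication of any row or column by a nonnegative number. It is therefore a convex cone which contains $P_{ik}e_{ik}$ whenever it contains $P$. This proves the first assertion. Rule (R1) follows by taking $H=se_{ik}$.

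For (R3), take $s'\in S_{il}$, $\beta\in\Sigma(y^j,x^l)$ and $s\in S_{jk}$. Start the flow with $B=\beta e_{lj}$, $A=0$, $D=0$ from $P=s'e_{il}+se_{jk}\in\overline\cR$. We have $P_{ik}=0$ and $(PBP)_{ik}=s'\beta s$. After a short time the $(i,k)$ entry therefore has sign $s'\beta s$, which thus belongs to $S_{ik}$. Rule (R2) follows in the same way, using $P=se_{jk}$ with $D=\pm e_{ij}$, or $P=s'e_{il}$ with $A=\pm e_{lk}$.

If (R4) fails, there is $P\in\cR$ such that $P_{ik}\ne0$ has its sign in $\Sigma(y^i,x^k)$. Force $P$ at $t_1=T/2$. On $[0,t_1]$ take $B=e_{ki}/(t_1P_{ik})$, $A=0$, $D=0$. The $i$-th row of the solution of \eqref{flow} is $t_1/t$ times that of $P$. The other rows then solve linear equations, so the solution exists on $(0,t_1]$. Thus any solution of \eqref{lin0} satisfies $tY^i_t=t_1(PX_t)^i$ there. Letting $t\downarrow0$ gives $(PX_0)^i=0$, so there is no solution with $X_0=e_k$.
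\end{proof}

These four rules leave only one possibility besides the three types.

\begin{lemma}\label{comb}
Suppose that sets $S_{ik}\subset\{\pm1\}$ satisfy (R1)--(R4). After relabelling and a sign change, each coupled block is of type I, II or III, or has the vertices $x^1,x^2,y^1,y^2$ with
\begin{equation}\label{exc}
(S_{ik})_{i,k}=\begin{pmatrix}+&+\\-&+\end{pmatrix},\qquad
(\Sigma(y^j,x^l))_{l,j}=\begin{pmatrix}-&+\\-&-\end{pmatrix},
\end{equation}
where each entry stands for a singleton.
\end{lemma}

\begin{proof}
All vertices and edges below belong to one coupled block. The rules are preserved by sign changes, with $S_{ik}$ multiplied by $\epsilon_{y^i}\epsilon_{x^k}$. They are also preserved by the duality which reverses all edges, exchanges forward and backward vertices, and transposes $S$. This duality exchanges types I and II.

Every $S_{ik}$ is nonempty. To see this, use induction on the length of a simple path from $x^k$ to $y^i$. If the path has no feedback edge, apply (R1) and (R2). Otherwise split it at a feedback edge $y^j\to x^l$ and apply (R3); here $j\ne i$ and $l\ne k$ because the path is simple. By (R4), for each feedback edge $y^j\to x^l$ the sets $S_{jl}$ and $\Sigma(y^j,x^l)$ are therefore opposite singletons.

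\emph{Case 1: there is only one forward vertex, or only one backward vertex.} By duality, let $x^1$ be the only forward vertex. From each $y^i$ a path through backward vertices leads to some $y^j$ with an edge to $x^1$. Since $S_{j1}$ is a singleton, so is $S_{i1}$, by (R2). After a sign change, all $S_{i1}$ equal $\{+1\}$. Then (R1), (R2) and (R4) show that the block is of type I.

\emph{Case 2: any two feedback edges share a vertex.} The feedback edges form a bipartite graph, so they all share one vertex. By duality let it be $x^1$. Suppose that there are other forward vertices. They receive no feedback edge, so one of them, $x^k$, receives an edge from $x^1$.

Choose a feedback edge $y^j\to x^1$ and signs $\alpha\in\Sigma(x^1,x^k)$, $\beta\in\Sigma(y^j,x^1)$, $s\in S_{jk}$. By (R2), $s\alpha\in S_{j1}$, so $\beta s\alpha=-1$. For $i\ne j$, rule (R3) gives $S_{i1}\beta s\subset S_{ik}$, and (R2) then gives $-S_{i1}\subset S_{i1}$. So $S_{i1}=\{\pm1\}$. By (R4) there is no edge $y^i\to x^1$. By (R2) there is no edge $y^i\to y^j$, as $S_{j1}$ is a singleton. Thus no edge leaves $\{y^i:i\neq j\}$. By strong connectivity this set is empty, and we are in Case 1.

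\emph{Case 3: there are feedback edges $y^1\to x^1$ and $y^2\to x^2$.} After a sign change both are negative and $S_{11}=S_{22}=\{+1\}$. By (R3), $-S_{12}S_{21}\subset S_{11}$. Changing the signs of both $x^2$ and $y^2$ if necessary, we get $S_{12}=\{+1\}$ and $S_{21}=\{-1\}$.

For $i,k\ge3$, rule (R3) gives
\[
-S_{2k}\subset S_{1k}\subset S_{2k},\qquad -S_{i1}\subset S_{i2}\subset S_{i1},\qquad -S_{i1}S_{1k}\subset S_{ik}.
\]
Hence every entry of $S$ outside the upper left $2\times2$ corner equals $\{\pm1\}$. By (R2) and (R4), no edge enters $\{x^k:k\ge3\}$ and no edge leaves $\{y^i:i\ge3\}$. So both sets are empty.

The two rows of $S$ are not proportional, and neither are its two columns. So (R2) excludes edges between $x^1$ and $x^2$, and between $y^1$ and $y^2$. By (R1) and (R4), the remaining edges, where present, have the signs shown in \eqref{exc}. If $y^2\to x^1$ is absent, the block is of type III. If $y^1\to x^2$ is absent, exchange the indices $1$ and $2$ and then change the signs of $x^2$ and $y^2$; this again gives type III. Otherwise \eqref{exc} holds.
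\end{proof}

Our second main result is the converse of Theorem \ref{main}. The remaining pattern \eqref{exc} is excluded by a self-similar blow-up.

\begin{theorem}\label{nec}
Suppose that $\Sigma$ does not satisfy (M). For every $T>0$ there are $x\in\R^m$ and a linear system \eqref{lin0}, with bounded coefficients obeying $\Sigma$, which has no solution with $X_0=x$. There are also coefficients obeying $\Sigma$ and satisfying (H) and (A2), with $\sigma=0$, for which the conclusion of Theorem \ref{main} fails.
\end{theorem}

\begin{proof}
Choose a coupled block which is of none of the three types. Setting all coefficients involving other vertices to zero, we may assume that it is the whole pattern. Suppose that all systems \eqref{lin0} are solvable. By Lemmas \ref{rules} and \ref{comb}, we may assume \eqref{exc}. Put
\[
J=e_{12}-e_{21},\qquad P_0=I+3J,\qquad P_1=3I+J,\qquad\mu=\tfrac{15}{13}.
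\]
By Lemma \ref{rules}, $P_0$ is an interior point of $\overline\cR$. Since $\cR$ is convex, $P_0\in\cR$.

If $B=\beta e_{lj}$ and $\beta P_{jl}\le0$, the flow of duration $\tau$ with $A=D=0$ is
\[
P\longmapsto P+\frac{\tau}{1-\tau\beta P_{jl}}\,PBP.
\]
Take $\tau=8/5$. From $P_0$, use $B=-e_{11}$ or $B=-e_{22}$ with equal probabilities. From $P_1$, use $B=e_{12}$ or $B=-e_{21}$ with equal probabilities. All four choices obey \eqref{exc}, and $\beta P_{jl}=-1$ for each. Since $J^2=-I$, the resulting mixtures are
\[
P_0-\tfrac4{13}P_0^2=\mu P_1,\qquad P_1+\tfrac4{13}P_1JP_1=\mu P_0.
\]
If the starting matrix is multiplied by $\mu^r$ and $\tau$ is divided by $\mu^r$, the result is multiplied by $\mu^r$.

Let $t_r=\mu^{-r}T/2$, and force $P_0$ at $t_0$. For $r\ge0$, let all coefficients vanish on the first half of $[t_{r+1},t_r]$, and use the Brownian increment over that half to toss a fair coin. On the second half take $A=D=0$, and let $B$ be $48/T$ times the matrix selected by the coin, from the first pair for even $r$ and from the second pair for odd $r$. This half has length $\mu^{-r}T/30$, so the effective duration is $\frac85\mu^{-r}$.

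These coefficients are bounded and adapted on $[0,T]$. By induction, every solution satisfies $Y_{t_r}=\mu^rP_{r\bmod2}X_{t_r}$. Hence
\[
|Y_{t_r}|=\sqrt{10}\,\mu^r|X_{t_r}|.
\]
Letting $r\to\infty$, continuity gives $X_0=0$. So this system has no solution for any $x\ne0$. This contradiction proves the first assertion.

For the second, take a system \eqref{lin0} with no solution from $x$. Replace its terminal function by $H\chi(\cdot)$, where $\chi$ truncates each coordinate to $[-1,1]$. The new coefficients obey $\Sigma$ and satisfy (H) and (A2). If the conclusion of Theorem \ref{main} held, we would have $u(s,0)=0$ and hence $|Y|\le C|X|$. The solution from $\varepsilon x$ would then satisfy $|X|\le1$ for small $\varepsilon$. Divided by $\varepsilon$, it would solve \eqref{lin0} from $x$, which is impossible.
\end{proof}

\begin{remark}
In particular, the conditions of \cite{HL}, read componentwise, guarantee solvability exactly when $\min(m,n)=1$. A simple failure is $dX=-Y\,dt$, $dY=Z\,dW$, $Y_1=(X^2_1,X^1_1)$ on $[0,1]$. Taking expectations shows that it has no solution unless $x^1=x^2$.

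Our construction uses random coefficients. We do not claim that (M) is necessary within the deterministic class (A3).
\end{remark}

\section{An extension in the Lipschitz case}
We now return to the fully coupled system \eqref{full}. It permits five kinds of dependence which are absent from \eqref{diag}. We attach each to an ordered pair of vertices:
\begin{itemize}
\item $\sigma^l$ on $x^k$, for $k\ne l$, is attached to $(x^k,x^l)$;
\item $f^i$ on $z^j$, for $j\ne i$, is attached to $(y^j,y^i)$;
\item $b^l$ on $z^j$, $\sigma^l$ on $y^j$ and $\sigma^l$ on $z^j$ are each attached to $(y^j,x^l)$.
\end{itemize}
Let $\mathcal N$ be any list of such dependences. Let $\mathcal C(\Sigma,\mathcal N)$ be the class of systems \eqref{full} whose coefficients are integrable, are uniformly Lipschitz, obey $\Sigma$, and have no dependence of these five kinds outside $\mathcal N$. Define $\Sigma_{\mathcal N}(v,w)=\{\pm1\}$ if a member of $\mathcal N$ is attached to $(v,w)$, and $\Sigma_{\mathcal N}(v,w)=\Sigma(v,w)$ otherwise.

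\begin{theorem}\label{fully}
For each $T>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma_{\mathcal N}$ satisfies (M).
\item[(ii)] Every system in $\mathcal C(\Sigma,\mathcal N)$ has a unique solution from every $(t,\xi)$, and a decoupling field whose Lipschitz constant depends only on $T$, the dimensions and the Lipschitz constants of the coefficients.
\item[(iii)] Every system in $\mathcal C(\Sigma,\mathcal N)$ has a solution on $[0,T]$ for every $x\in\R^m$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\emph{(i) implies (ii).} Solve the blocks of $\Sigma_{\mathcal N}$ in order. Inside a coupled block no edge carries both signs. So, once the earlier components are known, each block is a Lipschitz SDE, a Lipschitz BSDE, or a system covered by Theorem \ref{main} under (A1). This gives existence and uniqueness.

Each block satisfies \eqref{stab} on the whole of $[t,T]$. For SDEs and BSDEs this is standard. For a coupled block with field $u$, take a partition $(t_r)$ fine enough for (F1), and put $\varepsilon_r=\|Y'_{t_r}-u(t_r,X'_{t_r})\|_{L^2}$. At the final point $\varepsilon_r\le\|e\|$. Apply (F1) on $[t_r,t_{r+1}]$ with terminal function $u(t_{r+1},\cdot)$. Comparing $\Theta'$ first with the solution from $(t_r,X'_{t_r})$, and then with $\Theta$, gives
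\[
\varepsilon_r\le C(\varepsilon_{r+1}+\|e\|),\qquad
\|\Theta-\Theta'\|_{[t_r,t_{r+1}]}\le C\big(\|X_{t_r}-X'_{t_r}\|_{L^2}+\varepsilon_{r+1}+\|e\|\big).
\]
A backward and then a forward induction prove \eqref{stab}.

For two solutions of the whole system, the differences in earlier blocks act as perturbations $e$ of later blocks. By induction over the blocks, $\|Y_t-Y'_t\|_{L^2}\le C\|\xi-\xi'\|_{L^2}$. Replacing $\Theta'$ by $1_O\Theta'+1_{O^c}\Theta$ for arbitrary $O\in\mathcal F_t$, we get $|Y_t-Y_t'|\le C|\xi-\xi'|$. The field is now obtained as in Step 2 of Theorem \ref{main}.

\emph{(iii) implies (i).} Suppose that (i) fails, and restrict to an offending block. Define $\cR$ and $S_{ik}$ as in Section 4, now using all homogeneous linear systems in $\mathcal C(\Sigma,\mathcal N)$. Mixing and the flows \eqref{flow} remain available. We show that (R1)--(R4) hold for $\Sigma_{\mathcal N}$.

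Let $\zeta$ be the first column of $Z$, and consider the constant-coefficient dynamics
\[
dX=B_1\zeta\,dt+(A_1X+B_2Y+B_3\zeta)\,dW^1,\qquad dY=-D_1\zeta\,dt+Z\,dW.
\]
As long as $I-PB_3$ is invertible, their flow is
\begin{equation}\label{flow2}
-\dot P=(D_1+PB_1)(I-PB_3)^{-1}P(A_1+B_2P).
\end{equation}
Indeed, let $U$ be the $dW^1$ integrand of $V=Y-PX$. The drift of $V$ is $-(D_1+PB_1)(I-PB_3)^{-1}(U+PB_2V)$, so $V$ vanishes if its terminal value does. For any $\lambda\in\R$ we have the following choices.
\[
\begin{array}{l|l|l}
\text{member of }\mathcal N&\text{nonzero matrices}&\text{right side of \eqref{flow2}}\\\hline
\sigma^l\text{ on }x^k&A_1=e_{lk},\ D_1=\lambda I&\lambda Pe_{lk}\\
f^i\text{ on }z^j&A_1=I,\ D_1=\lambda e_{ij}&\lambda e_{ij}P\\
b^l\text{ on }z^j&A_1=I,\ B_1=\lambda e_{lj}&\lambda Pe_{lj}P\\
\sigma^l\text{ on }y^j&B_2=e_{lj},\ D_1=\lambda I&\lambda Pe_{lj}P\\
\sigma^l\text{ on }z^j&A_1=I,\ B_3=e_{lj},\ D_1=\lambda I&\lambda(I-Pe_{lj})^{-1}P
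\end{array}
\]
The first four lines reproduce, with either sign, the flows used in Lemma \ref{rules}. So that proof gives (R2)--(R4) for these edges. In the last line take $P=s'e_{il}+se_{jk}$ with $i\ne j$ and $k\ne l$. The right side is then $\lambda(P+s'se_{ik})$, which gives (R3).

It remains to check (R4) when $\sigma^k$ may depend on $z^i$. We adapt a classical example, see \cite{Del}. If $S_{ik}\ne\emptyset$, force at $T/2$ some $P\in\cR$ with $P_{ik}\ne0$. Before $T/2$ let
\[
dX^k=(X^k+\zeta^i/P_{ik})\,dW^1,
\]
and let all other coefficients vanish. There $X$ and $Y$ are martingales, so $Y=PX$ and $\zeta^i=P_{ik}X^k+\zeta^i$. Hence $X^k=0$, which contradicts (iii) for $x=e_k$.

By Lemma \ref{comb}, the block satisfies \eqref{exc}. Its four feedback edges carry one sign each, so they are edges of $\Sigma$. The blow-up construction in Theorem \ref{nec} therefore applies and contradicts (iii).
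\end{proof}

\begin{remark}
Thus none of the five dependences can be left unrestricted inside a coupled block. They can be admitted under quantitative hypotheses, such as the condition $\partial_yb+\partial_{z^i}f^i\,\partial_y\sigma\le0$ of \cite[Theorem 4.1]{HL}. Such hypotheses are not patterns and lie outside our classification.
\end{remark}

\section{Link to time-delayed BSDEs}
A BSDE with a delayed generator may have no solution, or many, on a long interval \cite{DI}. Consider the scalar equation
\begin{equation}\label{delay}
Y_t=\xi+\int_t^Tg\Big(s,\int_0^s\kappa(s-r)Y_r\,dr,\,Y_s,Z_s\Big)ds-\int_t^TZ_s\,dW_s,
\end{equation}
where $\xi$ is $\mathcal F_T$-measurable and $g$ is progressively measurable. Hua and Luo \cite[Theorem 5.1]{HL} treat $\kappa\equiv1$ by taking the delay term as a forward variable. Type II allows the same reduction for kernels which need several forward variables, such as $\kappa(t)=t^je^{-at}$.

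\begin{theorem}
Let $\kappa$ be a finite sum of functions $c\,t^je^{at}$ with $c\ge0$, $j\in\{0,1,\dots\}$ and $a\in\R$. Let $g(s,v,y,z)$ be uniformly Lipschitz in $(v,y)$ and nonincreasing in $v$.
\begin{itemize}
\item[(i)] If $g$ is uniformly Lipschitz in $z$, and $\xi$ and $\int_0^T|g(s,0,0,0)|\,ds$ are in $L^2$, then \eqref{delay} has a unique solution in $\cS^2\times\mathcal H^2$.
\item[(ii)] If $g$ satisfies the local Lipschitz condition in $z$ of (A2), and $\xi$ and $g(\cdot,\cdot,0,0)$ are bounded, then \eqref{delay} has a unique solution in $\cS^\infty\times\mathcal H^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\kappa(t)=\langle\alpha,e^{tA}\beta\rangle$, where $A$ is a direct sum of Jordan blocks with real eigenvalues and the vectors $\alpha,\beta$ are nonnegative. Put $X_t=-\int_0^te^{(t-r)A}\beta Y_r\,dr$. Then \eqref{delay} is equivalent to \eqref{diag} with
\[
X_0=0,\qquad b=Ax-\beta y,\qquad\sigma=0,\qquad f=g(s,-\langle\alpha,x\rangle,y,z),\qquad h=\xi.
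\]
The off-diagonal entries of $A$ are nonnegative, $b$ is nonincreasing in $y$, and $f$ is nondecreasing in $x$. So the coefficients obey a block of type II, and Theorem \ref{main} applies.
\end{proof}

\end{document}
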